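\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{amscd}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
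\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MH}{M^{\alpha}_{\mathrm{Hod}}}

\numberwithin{equation}{section}

\title{A short construction of the moduli space of irregular singular
$\lambda$-connections and of its relative symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Inaba and Komyo constructed a moduli space of stable $\lambda$-connections with
ramified singularities on a curve, and proved that it is smooth and relatively
symplectic over the space of local exponents. We give a short proof of both
theorems in full generality. At a multiple pole, a parabolic frame amounts to the
condition that the polar part is cyclic with a given characteristic polynomial.
The moduli space is then a locally closed subscheme of one of Simpson's moduli
spaces, and its deformation theory is that of a single matrix equation.
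Smoothness and nondegeneracy come from Serre duality. Closedness is obtained by
differentiating a residue formula, with no unfolding of the singularities.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth connected projective curve of genus $g$ over $\mathbb{C}$,
and $D$ an effective divisor on it. A \textit{$\lambda$-connection} on a vector
bundle $E$ is a $\mathbb{C}$-linear map
$\nabla\colon E\to E\otimes\Omega^1_X(D)$ with
$\nabla(fs)=\lambda s\otimes\dd f+f\nabla(s)$. The notion is due to Deligne and
Simpson \cite{Simp-Hodge}. Its moduli space, the \textit{Hodge moduli space},
joins the de Rham moduli space at $\lambda=1$ to the Dolbeault moduli space at
$\lambda=0$.

Without parabolic structure, these spaces are instances of Simpson's moduli of
modules over a ring of differential operators \cite{Simp-I}. Parabolic versions
were built by further GIT constructions in \cite{Yokogawa, IIS, Inaba1, Alfaya}.
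For nonreduced $D$, the de Rham moduli space and its symplectic form were obtained
in \cite{Inaba-Saito} for generic unramified singularities and in
\cite{Inaba3, Inaba4} for generic ramified ones. See \cite{Boalch, Bremer-Sage}
for the trivial bundle on $\mathbb{P}^1$, \cite{BIKS} for framed logarithmic
connections, and \cite{FHZ} for meromorphic Hodge moduli spaces of principal
bundles.

Inaba and Komyo \cite{IK} recently treated ramified singularities for all
$\lambda$ at once, and theirs is the only proof of this result that we know. They
encode the local data in a framing structure, and embed the moduli space in a flag
bundle over a variant of the moduli space of parabolic triples of \cite{IIS}. They
describe the tangent space by a three-term complex, built from a factorization of
the local data into symmetric maps. To show that the $2$-form is closed, they pass
to generic exponents, unfold the ramified poles, and appeal to the unramified case
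\cite{Inaba2}. Unfolding is also the method of \cite{Inaba4}.

In this paper, we prove the two theorems of \cite{IK} without these
constructions. Besides textbook algebraic geometry, the only input is Simpson's
existence theorem. No result on parabolic moduli spaces and no previously known
symplectic structure is used.

\subsection{Main results}

Write $D=\sum_x m_xx$ and choose a local coordinate $z$ at each $x\in D$. Fix a
rank $r\geq2$, a degree $d$, and for each $x\in D$ positive integers $r^x_i$ with
$r^x_1+\cdots+r^x_{s_x}=r$, all equal to $1$ if $m_x=1$. Put
$\cA^x_i:=\cO_{m_xx}[w]/(w^{r^x_i}-z)$. The following three definitions come from
\cite[Definitions 1.1, 1.2 and 3.4]{IK}.

\begin{Def}\label{def: exponents}
Let $\Lambda$ be the variety of pairs $(\lambda,\nu)$, where
$\lambda\in\mathbb{C}$ and $\nu=(a^{x,i}\,\dd z/z^{m_x})_{x,i}$ with
\[
 a^{x,i}=\sum_{k=0}^{r^x_i-1}a^{x,i}_k(z)\,w^k\in\cA^x_i ,
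\]
subject to the following conditions:
\begin{itemize}
\item[(i)] if $m_x\geq2$, then $a^{x,i}_0(0)\neq a^{x,j}_0(0)$ for $i\neq j$;
\item[(ii)] if $r^x_i\geq2$, then $a^{x,i}_1(0)\neq0$;
\item[(iii)] $\lambda d+\sum_{x,i}r^x_i\Res_x\big(a^{x,i}_0(z)\,\dd z/z^{m_x}\big)=0$.
\end{itemize}
\end{Def}

Thus $\Lambda$ is an open subset of a vector space. In \cite{IK} the degrees of
the $a^{x,i}_k$ are further restricted. This cuts out a closed subvariety of
$\Lambda$, and the theorems below pass to it by base change.

For a $\lambda$-connection $(E,\nabla)$, define $\Phi_x\in\End(E|_{m_xx})$ by
$\nabla|_{m_xx}=\Phi_x\,\dd z/z^{m_x}$.

\begin{Def}\label{def: frame}
A \emph{parabolic frame} with exponents $\nu$ on $(E,\nabla)$ consists, for each
$x\in D$, of
\begin{itemize}
\item[(i)] a filtration $E|_{m_xx}=l^x_1\supset\cdots\supset l^x_{s_x+1}=0$ by
$\Phi_x$-invariant $\cO_{m_xx}$-submodules, and
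\item[(ii)] for each $i$, an $\cA^x_i$-submodule
$L^x_i\subset\Hom_{\cO_{m_xx}}(\cA^x_i,\,l^x_i/l^x_{i+1})$ generated by an
isomorphism $\sigma^{x,i}$ that carries multiplication by $a^{x,i}$ to the
endomorphism induced by $\Phi_x$.
\end{itemize}
For a family over a noetherian $\Lambda$-scheme $T$, the definition is the same,
with $\sigma^{x,i}$ required to exist locally on $T$.
\end{Def}

\begin{Def}\label{def: stability}
Between $l^x_i$ and $l^x_{i+1}$ insert the inverse images of
$\sigma^{x,i}(z^{m_x-1}w^k\cA^x_i)$ for $1\leq k<r^x_i$. Number the resulting
filtration as $E|_{m_xx}=\tilde l^x_1\supset\cdots\supset\tilde l^x_{r+1}=0$.
Given rational weights $0<\alpha^x_1<\cdots<\alpha^x_r<1$ and a subbundle
$F\subset E$, put
\[
 \pardeg F:=\deg F+\sum_{x\in D}\sum_{p=1}^r\alpha^x_p\,
 \length\big((F|_{m_xx}\cap\tilde l^x_p)/(F|_{m_xx}\cap\tilde l^x_{p+1})\big).
\]
A $\lambda$-connection with a parabolic frame is \emph{$\alpha$-stable} if
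$\pardeg F/\rank F<\pardeg E/r$ for all $\nabla$-invariant subbundles
$0\neq F\subsetneq E$.
\end{Def}

Let $\mathcal{M}^\alpha_{\mathrm{Hod}}(T)$ be the set of families over $T$ of
$\alpha$-stable $\lambda$-connections of rank $r$ and degree $d$ with a parabolic
frame, up to isomorphism and twisting by line bundles on $T$. The first result is
the existence of the moduli space.

\begin{Thm}[{\cite[Theorem 1.3]{IK}}]\label{thm: existence}
The \'etale sheafification of $\mathcal{M}^\alpha_{\mathrm{Hod}}$ is represented
by a quasi-projective $\Lambda$-scheme $\MH$. In particular $\MH$ is a relative
coarse moduli scheme, and its fibers over $(1,\nu)$ and $(0,\mu)$ are the moduli
spaces of $\alpha$-stable connections and Higgs bundles, respectively, with a
parabolic frame having these exponents.
\end{Thm}

The second result is the main theorem.

\begin{Thm}[{\cite[Theorem 1.4]{IK}}]\label{thm: main}
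\leavevmode
\begin{enumerate}
\item[\textup{(1)}] The morphism $\MH\to\Lambda$ is smooth.
\item[\textup{(2)}] Each of its fibers has dimension $2r^2(g-1)+2+r(r-1)\deg D$
at every point.
\item[\textup{(3)}] $\MH$ carries a canonical relative symplectic form
$\omega\in H^0(\MH,\Omega^2_{\MH/\Lambda})$.
\end{enumerate}
\end{Thm}

As usual, (3) makes the total space a Poisson variety.

The proof has three steps, and each adapts an existing idea.

First, a parabolic frame at a multiple pole is a condition on $\Phi_x$ rather than
additional data. It says that $\Phi_x$ is conjugate to a fixed cyclic matrix.
Prescribing the orbit of the polar part is the point of view of
\cite{Markman, Bottacin, Boalch, Bremer-Sage}. Cyclic modules appear in
\cite{Inaba2, Inaba4}, and for a single block the uniqueness of the frame is
implicit in \cite[Section 2.3]{IK}.

Second, $\alpha$-stability of $E$ is ordinary slope stability of a direct sum of
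modifications of $E$, equipped with matrix units. Simpson's theorem therefore
applies as it stands. This combines the description of the parabolic degree as an
average \cite{MY} with the classical dictionary between parabolic bundles and
modules over a hereditary order (see, for example, \cite[Section 5.2]{Spiess}).

Third, in a basis that puts $\Phi_x$ in normal form, the poles contribute no
separate term to the deformation complex or to the $2$-form. The complex has two
terms, and its duality is of the kind familiar for Higgs bundles
\cite{Biswas-Ramanan, Markman, Bottacin, Lee-Lee}. The $2$-form is given by the
residue formula \eqref{eq: residue formula}, in the spirit of Krichever
\cite[Section 5]{Krichever} (see also \cite{Komyo}). Its exterior derivative is
the residue of an exact form, as in the cocycle identity for loop algebras.

\subsection{The organization of this paper}

Section~\ref{sect: frame} contains the linear algebra at a pole.
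Theorem~\ref{thm: existence} is proved in Section~\ref{sect: moduli}.
Parts (1) and (2) of Theorem~\ref{thm: main} are proved in
Section~\ref{subsect: tangent}, and part (3) in Section~\ref{subsect: symplectic}.

\section{Parabolic frame}\label{sect: frame}

In this section we fix $x\in D$ and mostly omit it from the notation. Take a
morphism $\Spec R\to\Lambda$ with $R$ noetherian, and put
\[
 O:=R[z]/(z^m),\qquad \cA_i:=\cA^x_i\otimes R,\qquad
 \cA:=\prod_i\cA_i,\qquad a:=(a^{x,i})_i\in\cA .
\]
Let $\chi_i\in O[t]$ be the characteristic polynomial of multiplication by
$a^{x,i}$ on $\cA_i$, and put $\chi:=\prod_i\chi_i$. Let $W$ be a projective
$O$-module of rank $r$ with an endomorphism $\Phi$. The pair $(W,\Phi)$ stands for
$(E|_{mx},\Phi_x)$.

\subsection{Uniqueness at a multiple pole}

\begin{Lem}\label{lem: monogenic}
If $m\geq2$, then $t\mapsto a$ defines an isomorphism $O[t]/(\chi)\cong\cA$.
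\end{Lem}

\begin{proof}
The map is well defined by the Cayley--Hamilton theorem, and both sides are free
of rank $r$ over $O$. So it is enough to prove surjectivity over each residue
field $k$ of $O$. There $\cA_i$ becomes $k[w]/(w^{r_i})$. By
Definition~\ref{def: exponents}~(ii), this algebra is generated by $a^{x,i}$,
whose minimal polynomial is $(t-a^{x,i}_0(0))^{r_i}$. These polynomials are
pairwise coprime by Definition~\ref{def: exponents}~(i), and the Chinese remainder
theorem concludes.
\end{proof}

\begin{Prop}\label{prop: uniqueness}
Let $m\geq2$. Then $(W,\Phi)$ has a parabolic frame if and only if $\chi(\Phi)=0$
and, locally on $\Spec R$, the $O[\Phi]$-module $W$ is cyclic. In that case
$(W,\Phi)$ is locally isomorphic to $(\cA,a)$, and the frame is unique.
\end{Prop}

\begin{proof}
We work locally on $\Spec R$. Suppose that a frame is given. Then
$\chi_i(\Phi)l_i\subset l_{i+1}$, so $\chi(\Phi)=0$. By
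Lemma~\ref{lem: monogenic}, $W$ is an $\cA$-module on which $a$ acts as $\Phi$,
the $l_i$ are $\cA$-submodules, and each
$\sigma^{x,i}\colon\cA_i\to l_i/l_{i+1}$ is $\cA$-linear. Hence the idempotent
$1_j\in\cA_j$ acts on $l_i/l_{i+1}$ as the identity if $j=i$, and as zero
otherwise. It follows that
\begin{equation}\label{eq: unique frame}
 l_i=\bigoplus_{j\geq i}1_jW,\qquad L_i=\Hom_{\cA}(\cA_i,\,l_i/l_{i+1}),
\end{equation}
and that $W=\bigoplus_i 1_iW\cong\cA$.

Conversely, if $\chi(\Phi)=0$, a cyclic vector gives an $\cA$-linear surjection
$\cA\to W$. It is bijective because both sides are projective of rank $r$ over
$O$, and then \eqref{eq: unique frame} defines a frame.
\end{proof}

If $m=1$, a parabolic frame is simply a full flag with
$(\Phi-a^{x,i})l_i\subset l_{i+1}$. It need not be unique, because the $a^{x,i}$
may coincide.

\subsection{Adapted basis}\label{subsect: adapted}

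Put $\mathfrak{g}_x:=\mathfrak{gl}_r(\cO_{mx})$. Let
$J_x\in\mathfrak{g}_x\otimes R$ be the matrix of multiplication by $a$ in the
basis of $\cA$ formed by the monomials $w^k\in\cA_i$, $0\leq k<r_i$.
Multiplication by $w^k$ has trace zero for $0<k<r_i$, so
\begin{equation}\label{eq: trace of J}
 \Tr J_x=\sum_i r_i\,a^{x,i}_0(z).
\end{equation}
Let $\mathfrak{n}_x\subset\mathfrak{g}_x$ be zero if $m\geq2$, and the space of
strictly lower triangular matrices if $m=1$.

A basis of $W$ in which
\[
 \Phi\in J_x+\mathfrak{n}_x\otimes R
\]
determines a parabolic frame: the unique one if $m\geq2$, and the flag whose
$i$-th term is spanned by the last $r-i+1$ basis vectors if $m=1$. We call such a
basis \emph{adapted} to this frame. For a given frame, an adapted basis amounts to
a generator of the $\cA$-module $W$ if $m\geq2$, and to a basis compatible with
the flag if $m=1$. In both cases, Nakayama's lemma shows that an adapted basis
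over a closed point of $\Spec R$ extends to an adapted basis over a neighborhood.

Now let $R=\mathbb{C}$. Let $\mathfrak{h}_x\subset\mathfrak{g}_x$ be the
centralizer of $J_x$ if $m\geq2$, and the space of lower triangular matrices if
$m=1$. Thus $\mathfrak{h}_x$ is the Lie algebra of the group of changes of adapted
basis. For $m\geq2$, Lemma~\ref{lem: monogenic} gives
$\mathfrak{h}_x=\End_{\cA}(\cA)=\cA$. In both cases $\mathfrak{h}_x$ contains
$\Phi$ and preserves every $\tilde l^x_p$. We write $\perp$ for orthogonal
complements under the nondegenerate symmetric form
$\Res_x(\Tr(\xi\eta)\,\dd z/z^m)$ on $\mathfrak{g}_x$.

\begin{Lem}\label{lem: local duality}
Let $\Phi\in J_x+\mathfrak{n}_x$. Then
$\mathfrak{h}_x\subset\mathfrak{n}_x^\perp$,
$[\Phi,\mathfrak{h}_x]\subset\mathfrak{n}_x$, and $\ad\Phi$ induces an isomorphism
$\mathfrak{n}_x^\perp/\mathfrak{h}_x\to\mathfrak{h}_x^\perp/\mathfrak{n}_x$.
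Moreover $\dim\mathfrak{n}_x+\codim\mathfrak{h}_x=m\,r(r-1)$.
\end{Lem}

\begin{proof}
If $m=1$, then $\mathfrak{h}_x=\mathfrak{n}_x^\perp$, both quotients vanish, and
$\dim\mathfrak{n}_x=\codim\mathfrak{h}_x=r(r-1)/2$. If $m\geq2$, then
$\mathfrak{n}_x=0$ and $\mathfrak{h}_x=\ker(\ad\Phi)$ has dimension $mr$. Since
$\ad\Phi$ is skew-adjoint, its image is $\mathfrak{h}_x^\perp$.
\end{proof}

\section{Moduli space of $\lambda$-connections}\label{sect: moduli}

In this section we deduce Theorem~\ref{thm: existence} from Simpson's theorem.
Choose an integer $N\geq1$ such that all $N\alpha^x_p$ are integers.

\begin{Def}
A \emph{triple} $(V,\nabla,\varphi)$ over a $\Lambda$-scheme $T$ consists of a
vector bundle $V$ on $X\times T$, a relative $\lambda$-connection $\nabla$ on $V$
with poles along $D$, and linear maps $\varphi_{jk}\colon V\to V(D)$ for
$1\leq j,k\leq N$. It is \emph{stable} if, on each geometric fiber, every nonzero
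proper subbundle invariant under $\nabla$ and all the $\varphi_{jk}$ has smaller
slope than $V$.
\end{Def}

\begin{Thm}[{Simpson \cite[Theorem 4.7]{Simp-I}}]\label{thm: Simpson}
Stable triples of a fixed rank and degree have a coarse moduli scheme $Q$,
quasi-projective over $\Lambda$. \'Etale locally on $Q$ there is a universal
triple, and every stable family is \'etale locally its pullback, up to a line
bundle from the base. Thus $Q$ represents the \'etale sheafification of the moduli
functor.
\end{Thm}

Simpson states this for modules over any sheaf of rings of differential operators,
and the associated graded ring is not required to be commutative
(\cite[Section 2]{Simp-I}; the axioms are recalled in \cite[Section 1]{Langer}).
Here the ring is generated over $\cO_{X\times\Lambda}$ by the left module
$T_X(-D)\oplus\cO_X(-D)^{\oplus N^2}$, with the relations
$\xi f-f\xi=\lambda\,\xi(f)$ for $\xi$ in the first summand and $\eta f=f\eta$ for
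$\eta$ in the second. Its associated graded ring is the tensor algebra of this
module, so the axioms hold. A module structure on a vector bundle $V$ is exactly a
pair $(\nabla,\varphi)$.

\subsection{Construction of the moduli space}

Put $\alpha^x_{r+1}:=1$, and for $1\leq j\leq N$ let $p(x,j)$ be the least $p$
with $N\alpha^x_p\geq j$. For fixed $x$ it takes every value from $1$ to $r+1$.
Given a family $(E,\nabla)$ over $T$ with a parabolic frame, put
\[
 E_j:=\ker\Big(E\longrightarrow\bigoplus_{x\in D}E|_{m_xx}/\tilde l^x_{p(x,j)}\Big),
 \qquad V:=\bigoplus_{j=1}^NE_j .
\]
Then $E=E_1\supset\cdots\supset E_N=E(-D)$. Each $E/E_j$ is flat over $T$, so
$E_j$ is a vector bundle whose formation commutes with base change. Since $\Phi_x$
preserves the $\tilde l^x_p$, the map $\nabla$ induces a $\lambda$-connection on
$V$. Let $\varphi_{jk}$ be the composite $V\to E_k\subset E_j(D)\subset V(D)$. We
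obtain a triple whose rank and degree depend only on the fixed numerical data.

\begin{Lem}\label{lem: stability}
The triple $(V,\nabla,\varphi)$ is stable if and only if $(E,\nabla)$, with its
parabolic frame, is $\alpha$-stable.
\end{Lem}

\begin{proof}
We work on a geometric fiber. At the generic point of the curve,
$V=E^{\oplus N}$ and the $\varphi_{jk}$ are the matrix units. So the invariant
subbundles of $V$ are exactly the $V_F:=\bigoplus_j(F\cap E_j)$, where $F$ is a
$\nabla$-invariant subbundle of $E$. We have
\[
 \deg(F\cap E_j)=\deg F(-D)+\sum_{x\in D}\ \sum_{p\,:\,N\alpha^x_p\geq j}
 \length\big((F|_{m_xx}\cap\tilde l^x_p)/(F|_{m_xx}\cap\tilde l^x_{p+1})\big),
\]
where $p\leq r$. The term indexed by $(x,p)$ occurs for exactly $N\alpha^x_p$
values of $j$. Summing over $j$ and dividing by $N\rank F$ gives
\[
 \frac{\deg V_F}{\rank V_F}=\frac{\pardeg F}{\rank F}-\deg D. \qedhere
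\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: existence}]
Let $(V,\nabla,\varphi)$ be any stable triple over $T$ of the above rank and
degree. We show that it comes from a parabolic frame exactly over a locally closed
subscheme of $T$. Recall that the vanishing of a homomorphism between $T$-flat
coherent sheaves on $X\times T$ is represented by a closed subscheme of $T$. So
the following condition is closed.
\begin{itemize}
\item[(a)] $\varphi_{jk}(V)\subset V$ for $j\leq k$. Away from $D$, the
$\varphi_{jk}$ commute with $\nabla$ and satisfy
$\sum_j\varphi_{jj}=\mathrm{id}$, $\varphi_{jk}\varphi_{kl}=\varphi_{jl}$, and
$\varphi_{jk}\varphi_{k'l}=0$ for $k\neq k'$.
\end{itemize}
Assume (a). Then $V=\bigoplus_j\varphi_{jj}V$, and $E:=\varphi_{11}V$ is a vector
bundle of rank $r$ with a $\lambda$-connection. The map
$\varphi_{1j}\colon\varphi_{jj}V\to E$ is an isomorphism away from $D$, hence
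injective on every fiber. So it identifies $\varphi_{jj}V$ with a subsheaf
$E_j\subset E$ whose quotient is flat over $T$. The relations
$\varphi_{1,j+1}=\varphi_{1j}\varphi_{j,j+1}$ and
$\varphi_{11}=\varphi_{1j}\varphi_{j1}$ give $E_{j+1}\subset E_j$ and
$E(-D)\subset E_j$. Thus a triple satisfying (a) is the same thing as a
$\lambda$-connection $(E,\nabla)$ with such a chain of invariant subsheaves.

This chain comes from a parabolic frame, necessarily unique, if and only if the
following conditions hold. We impose them in order.
\begin{itemize}
\item[(b)] At each $x$, the fibers of $E/E_j$ have the length that
$E|_{m_xx}/\tilde l^x_{p(x,j)}$ has for a parabolic frame. This condition is open
and closed, and it forces $\deg E=d$.
\item[(c)] If $m_x=1$, the full flag $(l^x_i)$ cut out by the $E_j$ satisfies
$(\Phi_x-a^{x,i})l^x_i\subset l^x_{i+1}$. This is closed.
\item[(d)] If $m_x\geq2$, then $\chi(\Phi_x)=0$, which is closed, and $E|_{m_xx}$
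is locally cyclic, which is open by Nakayama's lemma.
\item[(e)] If $m_x\geq2$, the image of $E_j$ in $E|_{m_xx}$ equals
$\tilde l^x_{p(x,j)}$ for the unique frame given by
Proposition~\ref{prop: uniqueness}. This is closed.
\end{itemize}
By Lemma~\ref{lem: stability}, $\mathcal{M}^\alpha_{\mathrm{Hod}}$ is therefore a
locally closed subfunctor of the functor of stable triples. The conditions are
\'etale local on $T$ and unchanged by twisting with a line bundle on $T$. Applied
to the local universal triples, they define a locally closed subscheme
$\MH\subset Q$, and it represents the \'etale sheafification of
$\mathcal{M}^\alpha_{\mathrm{Hod}}$. This property is preserved by base change,
which gives the statement about the fibers.
\end{proof}

\section{Deformation theory of $\lambda$-connections}\label{sect: deformation}

We turn to Theorem~\ref{thm: main}. Fix a closed point $y\in\MH$, given by
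$(E,\nabla)$ and a parabolic frame. Cover $X$ by two affine open sets $U_0,U_1$
with $U_0\cap D=\emptyset$, such that $E$ has a basis $e_i$ over $U_i$ and $e_1$
is adapted at each $x\in D$. This is possible because a basis of $E$ over a finite
subscheme extends to a neighborhood. Put $U:=U_0\cap U_1$, and write $e_1=e_0G$
and $\nabla e_i=e_iA_i$. Then
\begin{equation}\label{eq: gluing}
 A_1=G^{-1}A_0G+\lambda\,G^{-1}\dd G
\end{equation}
on $U$, and
\begin{equation}\label{eq: polar}
 A_1|_{m_xx}\in(J_x+\mathfrak{n}_x)\,\dd z/z^{m_x}\qquad(x\in D).
\end{equation}

Let $R$ be an Artinian local $\mathbb{C}$-algebra with residue field $\mathbb{C}$.
Since $R$ is strictly henselian, the $R$-points of $\MH$ supported at $y$ are the
isomorphism classes of deformations of $y$ over $R$. The bases $e_0,e_1$ lift to
any such deformation, and by Section~\ref{subsect: adapted} the lift of $e_1$ can
be taken adapted. Hence \emph{the deformations of $y$ over $R$ are the lifts of
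$(G,A_0,A_1)$ to $R$ that satisfy \eqref{eq: gluing} and \eqref{eq: polar}, up to
change of such bases}. Here $\lambda$ and $J_x$ are determined by
$\Spec R\to\Lambda$, and $\mathfrak{n}_x$ stands for $\mathfrak{n}_x\otimes R$.

For a $1$-form $\eta$ on $U$, put
\[
 \oint\eta:=\sum_{x\in X\setminus U_0}\Res_x\eta .
\]
This vanishes if $\eta$ is exact, if it is regular on $U_1$, or, by the residue
theorem, if it is regular on $U_0$. The induced map
$H^1(X,\Omega^1_X)\to\mathbb{C}$ is the trace map of Serre duality.

We also write $\nabla$ for the induced $\lambda$-connection
$u\mapsto\lambda\,\dd u+[A_i,u]$ on $\cEnd(E)$. For sections $u,u'$ over $U$ it
satisfies
\begin{equation}\label{eq: parts}
 \oint\Tr(\nabla u\cdot u')+\oint\Tr(u\cdot\nabla u')=\lambda\oint\dd\Tr(uu')=0 .
\end{equation}
Use $e_1$ to identify $\End(E|_{m_xx})$ with $\mathfrak{g}_x$, and define
\begin{align*}
 \cC^0&:=\{u\in\cEnd(E)\mid u|_{m_xx}\in\mathfrak{h}_x\text{ for }x\in D\},\\
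 \cC^1&:=\{v\in\cEnd(E)\otimes\Omega^1_X(D)\mid
 v|_{m_xx}\in\mathfrak{n}_x\,\dd z/z^{m_x}\text{ for }x\in D\}.
\end{align*}
These sheaves do not depend on the adapted basis. The polar part of $\nabla u$ at
$x$ is $[\Phi_x,u]\,\dd z/z^{m_x}$, so Lemma~\ref{lem: local duality} gives a
complex $\cC^\bullet=[\cC^0\xrightarrow{\nabla}\cC^1]$. Its hypercohomology is
computed by the \v{C}ech complex
\[
 \cC^0(U_0)\oplus\cC^0(U_1)\longrightarrow
 \cC^0(U)\oplus\cC^1(U_0)\oplus\cC^1(U_1)\longrightarrow\cC^1(U),
\]
with differentials $(f_0,f_1)\mapsto(f_1-f_0,\nabla f_0,\nabla f_1)$ and
$(u,v_0,v_1)\mapsto v_1-v_0-\nabla u$. When these sections are written as
matrices, we use the basis $e_0$ for $f_0,v_0$ and the basis $e_1$ for the others.

\subsection{Relative tangent spaces and smoothness}\label{subsect: tangent}

\begin{Prop}\label{prop: tangent}
The tangent space at $y$ to the fiber of $\MH\to\Lambda$ is canonically isomorphic
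to $\HH^1(\cC^\bullet)$.
\end{Prop}

\begin{proof}
Over $\mathbb{C}[\epsilon]/(\epsilon^2)$, with $(\lambda,\nu)$ constant, the lifts
that satisfy \eqref{eq: polar} are
\begin{equation}\label{eq: variation}
 \big(G(1+\epsilon u),\ A_0+\epsilon v_0,\ A_1+\epsilon v_1\big),
\end{equation}
where $(u,v_0,v_1)$ is a \v{C}ech $1$-cochain. This substitution changes the
difference of the two sides of \eqref{eq: gluing} by $\epsilon(v_1-v_0-\nabla u)$.
So \eqref{eq: gluing} is the cocycle condition. The allowed changes of bases are
$e_i\mapsto e_i(1+\epsilon f_i)$ with $f_i\in\cC^0(U_i)$, and they add the
coboundary of $(f_0,f_1)$. There are no further identifications, because the
automorphisms of a stable object are scalars.
\end{proof}

For $1$-cocycles $\xi=(u,v_0,v_1)$ and $\xi'=(u',v'_0,v'_1)$, define
\begin{equation}\label{eq: pairing}
\begin{split}
 \omega_y(\xi,\xi')&:=\frac12\oint\Tr\big((v_0+v_1)u'-(v'_0+v'_1)u\big)\\
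 &\phantom{:}=\oint\Tr(v_0u'-uv'_1).
\end{split}
\end{equation}
The two expressions agree by \eqref{eq: parts}, since $v_1-v_0=\nabla u$ and
$v'_1-v'_0=\nabla u'$.

\begin{Lem}\label{lem: duality}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] $\omega_y$ induces a nondegenerate alternating form on
$\HH^1(\cC^\bullet)$, independent of the covering.
\item[\textup{(2)}] $\HH^0(\cC^\bullet)=\mathbb{C}\cdot\mathrm{id}$, and
$\rho\mapsto\oint\Tr\rho$ is an isomorphism $\HH^2(\cC^\bullet)\to\mathbb{C}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Define a complex $\cD^\bullet\supset\cC^\bullet$ in the same way as $\cC^\bullet$,
with $(\mathfrak{n}_x^\perp,\mathfrak{h}_x^\perp)$ in place of
$(\mathfrak{h}_x,\mathfrak{n}_x)$. The trace identifies $\cD^{1-i}$ with
$(\cC^i)^\vee\otimes\Omega^1_X$. The quotient $\cD^\bullet/\cC^\bullet$ is acyclic
by Lemma~\ref{lem: local duality}, so $\HH^i(\cC^\bullet)=\HH^i(\cD^\bullet)$.

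(1) Formula \eqref{eq: pairing} makes sense when $\xi$ is a cocycle of
$\cC^\bullet$ and $\xi'$ is a cocycle of $\cD^\bullet$. If $\xi$ is the coboundary
of $(f_0,f_1)$, then \eqref{eq: parts} gives
\[
 \omega_y(\xi,\xi')=\oint\Tr(f_0v'_0)-\oint\Tr(f_1v'_1)=0,
\]
because $\Tr(f_iv'_i)$ is regular on $U_i$. The first expression in
\eqref{eq: pairing} is skew-symmetric, so the same computation applies when $\xi'$
is a coboundary. Hence $\omega_y$ gives the middle arrow of a diagram with exact
rows
\[
\minCDarrowwidth14pt
\begin{CD}
H^0(\cC^0)@>>>H^0(\cC^1)@>>>\HH^1(\cC^\bullet)@>>>H^1(\cC^0)@>>>H^1(\cC^1)\\
@VVV @VVV @VVV @VVV @VVV\\
H^1(\cD^1)^\vee@>>>H^1(\cD^0)^\vee@>>>\HH^1(\cD^\bullet)^\vee@>>>
H^0(\cD^1)^\vee@>>>H^0(\cD^0)^\vee
\end{CD}
\]
whose other vertical arrows are the isomorphisms of Serre duality. Up to sign, the
outer squares commute by \eqref{eq: parts} and the inner squares by
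\eqref{eq: pairing}. By the five lemma, $\omega_y$ is nondegenerate.

The formula does not involve the bases $e_i$, so it makes sense for every affine
covering $(U_0,U_1)$ with $U_0\cap D=\emptyset$. It is unchanged when the covering
is shrunk. Given a second covering $(U'_0,U'_1)$, choose $q\in U_0\cap U'_0$. The
chain $(U_0,U_1)$, $(U_0,U_1\setminus\{q\})$, $(U_0,X\setminus\{q\})$,
$(U_0\cap U'_0,X\setminus\{q\})$ and its analogue for $(U'_0,U'_1)$ show that the
two coverings give the same form.

(2) An element of $\HH^0(\cC^\bullet)$ commutes with $\nabla$ and preserves every
$\tilde l^x_p$. It therefore gives an endomorphism of the stable triple
$(V,\nabla,\varphi)$, and so it is a scalar. By the right-hand square of the
diagram, $\HH^2(\cC^\bullet)$ is dual to
$\HH^0(\cD^\bullet)=\mathbb{C}\cdot\mathrm{id}$. Pairing with $\mathrm{id}$ is the
map $\oint\Tr$.
\end{proof}

\begin{Prop}\label{prop: smooth}
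The morphism $\MH\to\Lambda$ is smooth at $y$, of relative dimension
$2r^2(g-1)+2+r(r-1)\deg D$.
\end{Prop}

\begin{proof}
We use the infinitesimal criterion. Let $R'\to R$ be a surjection of Artinian
local $\mathbb{C}$-algebras with one-dimensional kernel $\mathbb{C}\epsilon$. Take
a morphism $\Spec R'\to\Lambda$ and a compatible deformation $(G,A_0,A_1)$ of $y$
over $R$. Lift the three matrices to $R'$ so that \eqref{eq: polar} holds, which
is possible because $U_1$ is affine. Then
\[
 A_1-G^{-1}A_0G-\lambda\,G^{-1}\dd G=\epsilon\rho
 \qquad\text{for some }\rho\in\cC^1(U).
\]
Apply $\oint\Tr$ to this equality. We have $\oint\Tr A_0=0$. We also have
$\oint\dd\log\det G=-d$. Indeed, over $\mathbb{C}$ this computes the degree of
$\det E$ from its rational section $\det e_0$, and over $R'$ the function $\det G$
differs from its reduction by the exponential of a nilpotent function. By
\eqref{eq: trace of J} and Definition~\ref{def: exponents}~(iii),
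\[
 \epsilon\oint\Tr\rho=\sum_{x\in D}\Res_x\Big(\Tr J_x\,\frac{\dd z}{z^{m_x}}\Big)
 +\lambda d=0 .
\]
By Lemma~\ref{lem: duality}~(2), $-\rho=v_1-v_0-\nabla u$ for some cochain
$(u,v_0,v_1)$. The corrected matrices \eqref{eq: variation} satisfy both
\eqref{eq: gluing} and \eqref{eq: polar} over $R'$. This proves smoothness.

The sheaves $\cC^0$ and $\cC^1$ both have rank $r^2$. By
Lemma~\ref{lem: duality}~(2) and Riemann--Roch,
\begin{align*}
 \dim\HH^1(\cC^\bullet)&=2+\deg\cC^1-\deg\cC^0\\
 &=2+r^2(2g-2)+\sum_{x\in D}(\dim\mathfrak{n}_x+\codim\mathfrak{h}_x).
\end{align*}
The last sum equals $r(r-1)\deg D$ by Lemma~\ref{lem: local duality}.
\end{proof}

This proves parts (1) and (2) of Theorem~\ref{thm: main}.

\subsection{Relative symplectic form}\label{subsect: symplectic}

The forms $\omega_y$ are canonical and nondegenerate by
Lemma~\ref{lem: duality}~(1). So the next proposition completes the proof of
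Theorem~\ref{thm: main}.

\begin{Prop}\label{prop: closed}
The forms $\omega_y$ are the values of an algebraic relative $2$-form $\omega$ on
$\MH$ over $\Lambda$, and $\omega$ is closed.
\end{Prop}

\begin{proof}
Take an affine \'etale neighborhood $(S,s)$ of $y$ that carries a universal
family. After shrinking $S$, the adapted basis of $E|_D$ extends to an adapted
basis over $D\times S$. Extend $e_i$ to an $r$-tuple of sections over the affine
scheme $U_i\times S$, in such a way that $e_1$ restricts to this adapted basis.
Then $e_i$ is a basis over an open set $W_i$ with
$U_i\times\{s\}\subset W_i\subset U_i\times S$. Since $X$ is proper, we may shrink
$S$ so that $W_0\cup W_1=X\times S$. We obtain matrices $G,A_0,A_1$ that depend
algebraically on the point of $S$ and satisfy \eqref{eq: gluing} and
\eqref{eq: polar}.

Apply $\oint$ fiber by fiber. It takes a section of $\Omega^1_{X\times S/S}$ over
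$W_0\cap W_1$ to a regular function on $S$, namely its \v{C}ech class in
$H^1(X,\Omega^1_X)\otimes\cO(S)=\cO(S)$. Locally on $S$ in the classical topology
it is $1/2\pi i$ times an integral over fixed small circles, so it commutes with
differentiation along $S$.

Let $\delta$ be the exterior derivative of $S$ relative to $\Lambda$, so that
$\delta\lambda=0$. We treat $1$-forms on $X$ as coefficients, which do not affect
signs. Define
\begin{equation}\label{eq: residue formula}
 \omega_S:=\frac12\oint\Tr\big(\delta A_0\wedge\delta G\,G^{-1}
 +\delta A_1\wedge G^{-1}\delta G\big)\in H^0(S,\Omega^2_{S/\Lambda}).
\end{equation}
By \eqref{eq: variation}, a relative tangent vector $\tau$ at a closed point of
$S$ corresponds to the cocycle $(u,v_0,v_1)=(G^{-1}\tau G,\tau A_0,\tau A_1)$, and
the matrix of $u$ in the basis $e_0$ is $\tau G\,G^{-1}$. So the value of
$\omega_S$ at every closed point is the form \eqref{eq: pairing}. As $\MH$ is
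smooth, two such forms $\omega_S$ and $\omega_{S'}$ agree on $S\times_{\MH}S'$.
They therefore descend to a relative $2$-form $\omega$ on $\MH$.

It remains to differentiate \eqref{eq: residue formula}. Put
$\theta:=G^{-1}\delta G$ and $\beta:=G^{-1}\delta A_0\,G$. Then
$\delta\theta=-\theta^2$ and $\delta(\delta G\,G^{-1})=G\theta^2G^{-1}$, while
applying $\delta$ to \eqref{eq: gluing} gives
\[
 \delta A_1-\beta=A_1\theta-\theta A_1+\lambda\,\dd\theta .
\]
By cyclicity of the trace, $\Tr(\theta A_1\theta^2)=\Tr(A_1\theta^3)$ and
$\dd\Tr(\theta^3)=3\Tr(\dd\theta\wedge\theta^2)$. Hence
\[
 2\,\delta\omega_S=\oint\Tr\big((\delta A_1-\beta)\wedge\theta^2\big)
 =\lambda\oint\Tr(\dd\theta\wedge\theta^2)
 =\frac{\lambda}{3}\oint\dd\Tr(\theta^3)=0. \qedhere
\]
\end{proof}

\begin{Rem}
The form $\omega$ is the one constructed in \cite[Section 4]{IK}, up to the
normalization of $H^2(X,\mathbb{C})\cong\mathbb{C}$. Indeed, a cocycle
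$(u,v_0,v_1)$ of $\cC^\bullet$ is also a cocycle of the three-term complex used
there, with zero symmetric components, and it describes the same deformation. On
such cocycles the local term $\Xi$ of \cite{IK} vanishes, and what remains is the
second expression in \eqref{eq: pairing}.
\end{Rem}

\end{document}
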